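\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle#1|#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\it #1:}~}
\newcommand{\pf}[1]{\bigskip\noindent[Proof of #1]~}

\begin{document}

\title{Second-Order Irreversibility of Entanglement Concentration for Mixed States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumagai and Hayashi showed that concentrating $n$ copies of a pure,
non-maximally entangled state and then recovering them loses order $\sqrt n$
copies. We treat mixed states in arbitrary finite dimensions. For every
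entangled state outside one exceptional class, whose members are mixtures of
maximally entangled states of equal rank, the minimum sum of the concentration
and recovery errors tends to $1$. At total error $\epsilon$, the number of lost
copies is either linear in $n$ or at least
$(2\sqrt V/E)\,G^{-1}(1-\epsilon/2)\sqrt n-O(\log n)$. Here $E$ and $V$ are the
mean and variance of the entanglement spectrum of an optimal single-copy
decomposition, and $G$ is the standard normal distribution function. The bound
applies to reversible states whether or not their components can be identified
locally. The variance splits into a classical and a quantum part, and a lossless
round trip between two reversible states requires each part per ebit to match.
For LOCC-flagged states these two conditions are also sufficient.
\end{abstract}

\maketitle

Entanglement concentration, or distillation, turns copies of a bipartite state
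$\rho$ into a maximally entangled state by local operations and classical
communication (LOCC). Dilution goes in the opposite direction. Their optimal
rates are the distillable entanglement $E_D(\rho)$ and the entanglement cost
$E_C(\rho)$, and $\rho$ is called \emph{reversible} when the two agree. All pure
states are reversible in this sense \cite{BBPS}. Kumagai and Hayashi \cite{KH}
found that equal rates do not make the actual round trip possible. For a pure
state that is not maximally entangled, the concentration and recovery errors add
up to $1$ in the limit, and a smaller error can be reached only by giving up
order $\sqrt n$ of the $n$ copies. Later work developed the second-order theory
\cite{DL}, allowed catalysts \cite{Str}, and determined when two pure states can
be converted back and forth without this loss \cite{IKH,KCT}. All of these
results concern pure states.

For mixed states, the first-order theory has recently advanced. Exponential
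strong converses now hold at the entanglement cost \cite{WBKBK,Sch} and at the
squashed entanglement \cite{Lam}. Dong, Song, Ye and Wang \cite{DSYW} proved that
the cost of a reversible state equals its entanglement of formation $E_F$, and
classified the reversible states in several families. However, these results
compare rates, so they do not decide whether a reversible mixed state can be
concentrated and recovered. The pure-state argument does not decide it either,
because it rests on majorization. An approximate preparation of $\rho^{\otimes n}$
may use any joint decomposition of any nearby state. Additivity of $E_F$ together
with continuity controls such a preparation only up to a term linear in $n$.
Nor can one always reduce to pure states by reading a local label: there is a
reversible state for which this fails on every tensor power \cite{DSYW}.

In this paper we prove a one-shot bound that controls all approximate
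preparations of a reversible state. It extends the irreversibility of \cite{KH}
to every entangled state outside an explicit exceptional class. As an
application, we bound the number of copies lost when concentration is used to
compress a mixed state. We also find an obstruction that has no counterpart for
pure states. Two mixed states can have the same concentration and dilution errors
to second order and still admit no lossless round trip.

We first define the errors and state the earlier results that we use. We then
prove that concentration and recovery are incompatible, evaluate the loss, and
turn to conversions between two mixed states. The proofs are in the Supplemental
Material.

\head{Minimum Concentration-Recovery Error}
All systems are finite-dimensional and $\log$ has base $2$. We write
$F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ and $d=1-F^2$, and let
$d(\rho\to\sigma)$ be the infimum of $d(\mathcal E(\rho),\sigma)$ over LOCC
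channels $\mathcal E$. The quantity $d_{\rm NE}(\rho\to\sigma)\le d(\rho\to\sigma)$
is the same infimum over non-entangling channels, which are those that map
separable states to separable states. Let $\Phi_K$ be the maximally entangled
state on $\mathbb C^K\otimes\mathbb C^K$. Following \cite{KH}, the minimum
concentration-recovery error (MCRE) is
\begin{equation}
\delta_n(\rho,M):=\inf_{K,\mathcal C,\mathcal D}
\Big[d\big(\mathcal C(\rho^{\otimes n}),\Phi_K\big)
+d\big(\mathcal D\circ\mathcal C(\rho^{\otimes n}),\rho^{\otimes M}\big)\Big],
\end{equation}
where $\mathcal C$ and $\mathcal D$ are LOCC channels and $\mathcal C$ has output
space $\mathbb C^K\otimes\mathbb C^K$. We allow every positive integer $K$.
Restricting to $K=2^L$, as in \cite{KH}, preserves all our lower bounds. If the
recovery starts from a perfect $\Phi_K$, the error becomes
\begin{equation}
\bar\delta_n(\rho,M):=\inf_K\Big[d(\rho^{\otimes n}\to\Phi_K)
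+d(\Phi_K\to\rho^{\otimes M})\Big].
\end{equation}
For pure states and $M\le n$, the two definitions agree \cite{KH}. In general
$\bar\delta_n\le\delta_n\le1$. The first inequality holds because LOCC turns
$\Phi_K$ into any state on $\mathbb C^K\otimes\mathbb C^K$, and the second follows
by taking $K=1$.

Let $E_{\rm sq}$ be the squashed entanglement \cite{CW}. Let
$E_{\rm Rains}(\omega)$ be the minimum of the relative entropy $D(\omega\|X)$ over
$X\ge0$ with $\|X^{T_B}\|_1\le1$ \cite{Rai}. Put
\[
E_*(\rho):=\min\Big\{E_{\rm sq}(\rho),\ \inf_k\tfrac1kE_{\rm Rains}(\rho^{\otimes k})\Big\}.
\]
Then $E_D\le E_*\le E_C\le E_F$, and $E_C>0$ for entangled states \cite{YHHS}. We
call $\rho$ \emph{saturated} if $E_*(\rho)=E_C(\rho)$. Every reversible state is
saturated.

We call $\rho$ \emph{LOCC-flagged} \cite{CFH} if some LOCC instrument on one copy,
with finitely many outcomes $x$, leaves a pure state $\phi_x$ with probability
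$p_x$, where $\sum_xp_x\phi_x=\rho$. Concentrating the outputs shows that such a
state is reversible and that this decomposition attains $E_F$. We use three known
facts.

\smallskip
(F1) If $R>E_*(\rho)$, then $1-d(\rho^{\otimes n}\to\Phi_K)$ decays exponentially
in $n$, uniformly over $K\ge2^{nR}$ \cite{Rai,ON,Lam}. If $R<E_C(\rho)$, then
$1-d(\Phi_K\to\rho^{\otimes n})$ decays exponentially, uniformly over $K\le2^{nR}$
(Theorem 8 of \cite{WBKBK}; see also \cite{Sch}).

(F2) If $E_{\rm sq}(\rho)=E_C(\rho)$, then $E_F(\rho)=E_C(\rho)$ (Theorem 1 of
\cite{DSYW}).

(F3) Suppose that one party has dimension at most $3$, or that $\rho$ has rank at
most $2$, or that its kernel has dimension at most $9$. Then $\rho$ is
LOCC-flagged if it is reversible, and it is not saturated otherwise (Theorems 2
and 4 of \cite{DSYW} and the discussion following them).

\head{Incompatibility of Concentration and Recovery}
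Let $\rho$ be saturated and entangled. Take a finite decomposition attaining
$E_F$, with Schmidt forms
\begin{equation}\label{dec}
\rho=\sum_xp_x\phi_x,\qquad
\ket{\phi_x}=\sum_i\sqrt{\lambda_{xi}}\,\ket{a_{xi}b_{xi}},\qquad p_x,\lambda_{xi}>0 .
\end{equation}
We call the $\lambda_{xi}$ Schmidt weights. Draw $(x,i)$ with probability
$p_x\lambda_{xi}$ and set $S=-\log\lambda_{xi}$. By (F2), $E:=\Ex S$ equals
$E_C(\rho)$. Define
\begin{equation}
V_c:=\Var\big(\Ex[S|x]\big),\qquad V_q:=\Ex\big[\Var(S|x)\big],\qquad
V:=\Var S=V_c+V_q .
\end{equation}
The classical part $V_c$ measures how the entanglement varies between components.
The quantum part $V_q$ measures the spread of the Schmidt weights within a
component. Neither depends on which optimal decomposition is chosen, as we show
below. We call $\rho$ \emph{flat} if it is saturated and $V=0$. Let $G$ be the
standard normal distribution function. Constants in $O(\cdot)$ may depend on
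$\rho$ and on the error $\epsilon$, but not on $n$ or $K$.

\begin{thm}\label{t1}
Let $\rho$ be saturated with $V>0$, and put $z=(\log K-nE)/\sqrt{nV}$. Then
\begin{align}
d(\Phi_K\to\rho^{\otimes n})&=1-G(z)+O(\log n/\sqrt n),\label{dil}\\
d(\rho^{\otimes n}\to\Phi_K)\ \ge\ d_{\rm NE}(\rho^{\otimes n}\to\Phi_K)
&=G(z)+O(\log n/\sqrt n).\label{con}
\end{align}
If $\rho$ is LOCC-flagged, then $d(\rho^{\otimes n}\to\Phi_K)$ also equals
$G(z)+O(\log n/\sqrt n)$.
\end{thm}

In particular, preparing $n$ copies of a reversible state with $V>0$ at error
$\epsilon$ costs $nE+\sqrt{nV}\,G^{-1}(1-\epsilon)+O(\log n)$ ebits. The main step
is the lower bound in (\ref{dil}), which shows that no joint decomposition
improves on the single-copy one even at order $\sqrt n$. The leading terms of
(\ref{dil}) and (\ref{con}) add up to $1$. This gives the following result, which
has no saturation hypothesis.

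\begin{thm}\label{t2}
Let $\rho$ be any entangled state. If $\rho$ is not flat, then
\begin{equation}
1-O(\log n/\sqrt n)\le\bar\delta_n(\rho,n)\le\delta_n(\rho,n)\le1 .
\end{equation}
If $\rho$ is flat, then $k=2^E$ is an integer and $\rho$ is a mixture of maximally
entangled states of Schmidt rank $k$. In that case no unit vector in the support
of $\rho$ has a Schmidt weight above $1/k$, and a non-entangling channel converts
one copy of $\rho$ exactly into $\Phi_k$.
\end{thm}

A pure state is flat exactly when it is maximally entangled, so Theorem \ref{t2}
contains the irreversibility theorem of \cite{KH}. Flatness can often be ruled
out on a single copy, without computing any entanglement measure. For example,
the MCRE tends to $1$ for every entangled state whose support contains a product
vector. Conversely, a flat LOCC-flagged state is exactly interconvertible with
$\Phi_k$, so its MCRE is zero for all $n$.

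\head{Loss of Copies in the Recovery}
When concentration is used for compression, the relevant quantity is the number
of copies that cannot be restored. For $0<\epsilon<1$ define
\[
\Delta_n(\rho,\epsilon):=n-\max\{0\le M\le n:\ \delta_n(\rho,M)\le\epsilon\},
\]
and define $\bar\Delta_n\le\Delta_n$ in the same way from $\bar\delta_n$. For
saturated $\rho$ put
\begin{equation}
r(\epsilon):=\frac{2\sqrt V}{E}\,G^{-1}\Big(1-\frac\epsilon2\Big).
\end{equation}

\begin{thm}\label{t3}
Let $\rho$ be entangled and $0<\epsilon<1$.

{\rm(a)} If $\rho$ is not saturated, then
$\liminf_n\bar\Delta_n/n\ge1-E_*/E_C>0$.

{\rm(b)} If $\rho$ is saturated and $V>0$, then
\begin{equation}\label{loss}
\Delta_n\ge\bar\Delta_n\ge r(\epsilon)\sqrt n-O(\log n).
\end{equation}

{\rm(c)} If $\rho$ is LOCC-flagged and $V>0$, then
$\bar\Delta_n=r(\epsilon)\sqrt n+O(\log n)$ and
$\Delta_n\le r(2\epsilon/3)\sqrt n+O(\log n)$. The formula for $\bar\Delta_n$
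holds for every saturated state with $V>0$ if the concentration is allowed to be
any non-entangling channel.
\end{thm}

Part (a) follows directly from (F1); the exponential gap behind it is already
used in \cite{DSYW}. The new statements are (b) and (c). The coefficient in
(\ref{loss}) cannot be raised in general, since pure states attain it \cite{KH}.
For LOCC-flagged states it is also sharp for $\Delta_n$ as $\epsilon\to0$, because
$r(2\epsilon/3)/r(\epsilon)\to1$.

For the families in (F3), which include all qubit-qudit and qutrit-qudit states,
we obtain a complete trichotomy at every $0<\epsilon<1$. An entangled state loses
$\Theta(n)$ copies if it is irreversible, $\Theta(\sqrt n)$ copies if it is
reversible with $V>0$, and no copies if it is reversible with $V=0$.

As an example, take a Bell pair whose second qubit is replaced by an erasure flag
with probability $0<q<1$. It is LOCC-flagged, with $E=1-q$, $V_c=q(1-q)$ and
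$V_q=0$. Hence $r(\epsilon)=2\sqrt{q/(1-q)}\,G^{-1}(1-\epsilon/2)$, although each
component by itself could be recovered perfectly.

\head{Compatibility between Two Mixed States}
The loss may disappear if the intermediate state is not maximally entangled. Call
$\rho$ \emph{compatible} with $\rho'$ if there are integers $m_n$ and
$M_n=n-o(\sqrt n)$ such that
\begin{equation}\label{comp}
d(\rho^{\otimes n}\to\rho'^{\otimes m_n})+d(\rho'^{\otimes m_n}\to\rho^{\otimes M_n})\to0 .
\end{equation}
Since the errors vanish, it does not matter whether the recovery starts from the
actual or the ideal intermediate state. For pure states the criterion is equality
of $V/E$. It was found by Ito, Kumagai and Hayashi \cite{IKH} and is known as
resonance \cite{KCT}. Mixed states must satisfy two conditions. Primes denote the
quantities belonging to $\rho'$.

\begin{thm}\label{t4}
Let $\rho$ and $\rho'$ be saturated and entangled. If $\rho$ is compatible with
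$\rho'$, then
\begin{equation}\label{res}
\frac{V_c}{E}=\frac{V_c'}{E'}\qquad\text{and}\qquad\frac{V_q}{E}=\frac{V_q'}{E'} .
\end{equation}
If both states are LOCC-flagged, then (\ref{res}) implies compatibility, and one
can take $M_n=n$ when $V>0$.
\end{thm}

The erased Bell pair has $V/E=q$, and some two-qubit pure state has the same
ratio. By Theorem \ref{t1}, the two states then have the same limiting
concentration and dilution errors at equal total entanglement. They are still
incompatible, because one has $V_q=0$ and the other has $V_c=0$. The proof shows
that a conversion preserving the distribution of total entanglement must also
preserve superpositions of different amounts of entanglement. Such a conversion
cannot increase the quantum part of the variance.

\head{Conclusion}
The irreversibility of concentration found in \cite{KH} holds for all
finite-dimensional entangled states that are not flat. For reversible states it
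is governed by the variance of one optimal decomposition. Conversions between two
such states depend separately on the classical and quantum parts of that variance.

Three questions remain open. First, for saturated states that are not
LOCC-flagged we have no matching LOCC concentration protocol, so their loss may
exceed (\ref{loss}). Second, we do not determine the MCRE of flat states that are
not LOCC-flagged. By (F3), no such state exists in the families listed there.
Third, for LOCC-flagged mixed states the exact coefficient is established for
$\bar\Delta_n$, while that of $\Delta_n$ is only located between $r(\epsilon)$ and
$r(2\epsilon/3)$.

\bigskip
\begin{center}\textbf{SUPPLEMENTAL MATERIAL}\end{center}

We begin with the one-shot tool. Let $\omega=\sum_xp_x\phi_x$ be a decomposition
written as in (\ref{dec}). Let $\Lambda$ take the value $\lambda_{xi}$ with
probability $p_x\lambda_{xi}$, so that $S=-\log\Lambda$. We use the purification
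\[
\ket\psi=\sum_{x,i}\sqrt{p_x\lambda_{xi}}\,\ket{a_{xi}b_{xi}}\ket x .
\]
For a function $g$, the symbol $g(\Lambda)\psi$ denotes this vector with the term
$(x,i)$ multiplied by $g(\lambda_{xi})$. The terms are orthogonal, so
$\ip{g(\Lambda)\psi}{h(\Lambda)\psi}=\Ex[\overline{g(\Lambda)}h(\Lambda)]$. Every
other purification is obtained by an isometry on the reference system, and we
carry the notation along that isometry. Let $\ket{\phi_{x\lambda}}$ be the
unnormalized part of $\ket{\phi_x}$ with Schmidt weight $\lambda$, and put
$\pi_{x\lambda}=\|\phi_{x\lambda}\|^2$.

A state has Schmidt number at most $K$ if it is a mixture of vectors of Schmidt
rank at most $K$. LOCC does not increase the Schmidt number \cite{TH}. We will use
the following observation twice:
\begin{equation}\label{sr}
X\ge0,\ \ \bra vX\ket v\le c\ \text{ for all unit product }v
\quad\Longrightarrow\quad
\Tr X\theta\le cK\Tr\theta\ \text{ if $\theta$ has Schmidt number}\le K .
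\end{equation}
Indeed, for a unit vector $\sum_{j\le K}c_jv_j$ in Schmidt form, the triangle
inequality gives $\|X^{1/2}\sum_jc_jv_j\|\le\sqrt c\sum_jc_j\le\sqrt{cK}$.

\begin{lem}\label{l1}
Suppose that $D(\omega\|\tau)\ge\Ex S$ for every separable state $\tau$. Then
there are operators $Z_t$ on $AB$, continuous in $t>0$ and vanishing on
$\ker\omega$, with the following properties.

{\rm(i)} $Z_t\ket{\phi_x}=\sum_\lambda(\lambda+t)^{-1}\ket{\phi_{x\lambda}}$. Hence
$Z_t\psi=(\Lambda+t)^{-1}\psi$.

{\rm(ii)} The operator $\Xi:=\int_0^\infty Z_tZ_t^\dagger\,dt$ satisfies
$\bra v\Xi\ket v\le1$ for every unit product vector $v$.

{\rm(iii)} If a vector $\Theta$ on $AB$ and the reference satisfies
$\bra\Theta\Xi\ket\Theta\le K$, then for each $T>0$ there is $t\in[T,2T]$ with
$|\bra\Theta tZ_t\ket\psi|\le2\sqrt{TK}$. This applies whenever $\|\Theta\|\le1$
and the $AB$ marginal of $\Theta$ has Schmidt number at most $K$.

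{\rm(iv)} $\ip{\phi_{x\mu}}{\phi_{y\lambda}}
=\delta_{\mu\lambda}\,\pi_{x\mu}\ip{\phi_x}{\phi_y}$ for all $x,y,\mu,\lambda$.
\end{lem}

The dephased state and the perturbation test in the proof go back to Vedral and
Plenio \cite{VP}. The variational formula is of Pusz--Woronowicz and Kosaki type
\cite{Kos}, and the equality argument follows Petz \cite{Pet}. Reference
\cite{DSYW} applies the same dephasing and perturbation to optimal ensembles to
derive overlap constraints related to (iv). What we add is the use of $Z_t$ as a
filter on the entanglement spectrum, through (iii).

\pf{Lemma \ref{l1}}
Let $\alpha$ and $\beta$ be states with
$\operatorname{supp}\alpha\subset\operatorname{supp}\beta$. Write
$\alpha=\sum_rrP_r$, summing over the distinct positive eigenvalues. For $t>0$,
the function
\[
f_t(Z;\alpha,\beta)=2\operatorname{Re}\Tr Z\alpha-\Tr Z^\dagger\beta Z
-t\Tr Z\alpha Z^\dagger
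\]
is a concave quadratic in $Z$. Its maximizers are therefore exactly the solutions
of $\beta Z+tZ\alpha=\alpha$. One solution is $Z=\sum_rr(\beta+tr)^{-1}P_r$, and
the maximum is $q_t(\alpha,\beta)=\sum_rr^2\Tr(\beta+tr)^{-1}P_r$. Since
$\int_0^\infty[r^2/(s+tr)-r/(1+t)]\,dt=r\ln(r/s)$ for $s>0$, we have
\begin{equation}\label{int}
\int_0^\infty\Big[q_t(\alpha,\beta)-\frac1{1+t}\Big]dt=(\ln2)\,D(\alpha\|\beta).
\end{equation}

Put $\sigma_x=\sum_i\lambda_{xi}\ket{a_{xi}b_{xi}}\bra{a_{xi}b_{xi}}$ and
$\sigma=\sum_xp_x\sigma_x$. These states are separable, and
$\sum_xp_xD(\phi_x\|\sigma_x)=\Ex S$. From now on $\omega=\sum_rrP_r$, and we define
\[
Z_t:=\sum_rr(\sigma+tr)^{-1}P_r .
\]
Because $f_t$ is linear in $(\alpha,\beta)$,
\begin{equation}\label{cvx}
q_t(\omega,\sigma)=\sum_xp_xf_t(Z_t;\phi_x,\sigma_x)\le\sum_xp_xq_t(\phi_x,\sigma_x).
\end{equation}
By (\ref{int}), the integral over $t$ of the right side minus the left side is
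$(\ln2)[\Ex S-D(\omega\|\sigma)]$, which is at most zero by hypothesis. The
integrand is continuous and nonnegative, so (\ref{cvx}) is an equality for every
$t$. It follows that $D(\omega\|\sigma)=\Ex S$ and that $Z_t$ maximizes each
$f_t(\,\cdot\,;\phi_x,\sigma_x)$. Thus
\begin{equation}\label{stat}
\sigma_xZ_t+tZ_t\phi_x=\phi_x\qquad\text{for all }x\text{ and }t .
\end{equation}
Applying (\ref{stat}) to $\ket{\phi_x}$ gives
$Z_t\ket{\phi_x}=(\sigma_x+t)^{-1}\ket{\phi_x}$, which is (i).

For (ii), let $s>0$. The state $(\sigma+s\ket v\bra v)/(1+s)$ is separable, and
$\sigma$ minimizes $D(\omega\|\cdot)$ among separable states. Hence
$\Tr\omega[\ln(\sigma+s\ket v\bra v)-\ln\sigma]\le\ln(1+s)\le s$. The integral
representation of the logarithm and the rank-one inversion formula turn this into
\[
\int_0^\infty\frac{\|\omega^{1/2}(\sigma+u)^{-1}v\|^2}
{1+s\bra v(\sigma+u)^{-1}\ket v}\,du\le1 .
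\]
Let $s\downarrow0$ and use monotone convergence. Substituting $u=rt$ in the term
with eigenvalue $r$, we get
\[
1\ge\sum_rr\int_0^\infty\|P_r(\sigma+u)^{-1}v\|^2du
=\int_0^\infty\sum_rr^2\|P_r(\sigma+rt)^{-1}v\|^2dt
=\int_0^\infty\|Z_t^\dagger v\|^2dt .
\]

For (iii), we have $\int_T^{2T}\|Z_t^\dagger\Theta\|^2dt\le K$. So some
$t\in[T,2T]$ satisfies $\|Z_t^\dagger\Theta\|^2\le K/T$, and the Cauchy--Schwarz
inequality gives the bound. The last sentence of (iii) follows from (ii) and
(\ref{sr}).

For (iv), apply (\ref{stat}) to $\ket{\phi_y}$ and to $\ket{\phi_x}$. This gives
$\sigma_xZ_t\ket{\phi_y}=\ip{\phi_x}{\phi_y}\,\sigma_xZ_t\ket{\phi_x}$. Take the
inner product with $\phi_{x\mu}$, use
$\sigma_x\phi_{x\mu}=\mu\phi_{x\mu}$ and (i), and divide by $\mu$:
\[
\sum_\lambda\frac{\ip{\phi_{x\mu}}{\phi_{y\lambda}}}{\lambda+t}
=\frac{\pi_{x\mu}\ip{\phi_x}{\phi_y}}{\mu+t}\qquad(t>0).
\]
Comparing the poles of these rational functions proves (iv). $\blacksquare$

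\medskip
Let $\rho$ be saturated. For every separable $\tau$ we have
$D(\rho^{\otimes n}\|\tau)\ge E_{\rm Rains}(\rho^{\otimes n})\ge nE_C(\rho)$, and
$E_C(\rho)=\Ex S$ by (F2). So Lemma \ref{l1} applies to $\omega=\rho^{\otimes n}$
with the $n$-fold product of any optimal decomposition. In that case
$-\log\Lambda=S_n$ is a sum of $n$ independent copies of $S$.

\begin{prp}\label{p1}
Let $\rho$ be saturated, $\ell=\log K$ and $N\ge1$. Then
\begin{gather}
\Pb\{S_n>\ell+2\log N\}-\frac6{\sqrt N}\le d(\Phi_K\to\rho^{\otimes n})
\le\Pb\{S_n>\ell\},\label{p-dil}\\
\Pb\{S_n<\ell-\log N\}-\frac2{\sqrt N}\le d_{\rm NE}(\rho^{\otimes n}\to\Phi_K)
\le\Pb\{S_n<\ell+2\log N\}+\frac5{\sqrt N}.\label{p-con}
\end{gather}
Suppose that $\rho$ is LOCC-flagged and that $S$ is defined from the outputs of
its instrument. Then an LOCC protocol produces exactly $\Phi_K$ from
$\rho^{\otimes n}$, except with probability at most $\Pb\{S_n<\ell+\log N\}+1/N$.
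\end{prp}

\pf{Proposition \ref{p1}}
Put $T=1/(NK)$. We use the fact that $0\le F\le1$ and $F\le\sqrt p+b$, with
$b\ge0$, imply $F^2\le p+2b$.

\emph{Upper bound in (\ref{p-dil}).} The vector $1\{S_n\le\ell\}\psi$ keeps at
most $K$ Schmidt weights of each component. If it is nonzero, its normalized $AB$
marginal can therefore be prepared from $\Phi_K$ \cite{Nie}. After normalization,
its squared overlap with $\psi$ is $\Pb\{S_n\le\ell\}$.

\emph{Lower bound in (\ref{p-dil}).} Any state $\theta$ prepared from $\Phi_K$ has
Schmidt number at most $K$. By Uhlmann's theorem, it has a purification $\Theta$
with $\ip\Theta\psi=F(\theta,\rho^{\otimes n})$. Choose $t\in[T,2T]$ by Lemma
\ref{l1}(iii). Then
\[
F(\theta,\rho^{\otimes n})\le|\bra\Theta tZ_t\ket\psi|+\|(1-tZ_t)\psi\|
\le\frac2{\sqrt N}+\Big(\Ex\frac{\Lambda^2}{(\Lambda+T)^2}\Big)^{1/2}.
\]
When $S_n>\ell+2\log N$ we have $\Lambda<T/N$. The expectation is thus at most
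$\Pb\{S_n\le\ell+2\log N\}+N^{-2}$. So
$F\le\Pb\{S_n\le\ell+2\log N\}^{1/2}+3/\sqrt N$, as required.

\emph{Lower bound in (\ref{p-con}).} For a non-entangling channel $\mathcal C$,
the operator $W=\mathcal C^\dagger(\Phi_K)$ satisfies $0\le W\le1$ and has
expectation at most $1/K$ on product states. The vector $1\{S_n<\ell-\log N\}\psi$
keeps fewer than $K/N$ Schmidt weights of each component. By (\ref{sr}), $W^{1/2}$
maps it to a vector of norm at most $N^{-1/2}$. Hence
\[
F(\mathcal C(\rho^{\otimes n}),\Phi_K)=\|W^{1/2}\psi\|
\le\Pb\{S_n\ge\ell-\log N\}^{1/2}+N^{-1/2}.
\]

\emph{Upper bound in (\ref{p-con}).} We may assume $K\ge2$. Let $W$ be the
spectral projector of $\Xi$ for the eigenvalues at least $K$. Then $W\le\Xi/K$, so
$\Tr W\tau\le1/K$ for separable $\tau$. Isotropic states with singlet fraction at
most $1/K$ are separable \cite{HH}. Therefore
\begin{equation}\label{ne}
X\mapsto\Tr(WX)\,\Phi_K+\Tr[(1-W)X]\,\frac{1-\Phi_K}{K^2-1}
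\end{equation}
is non-entangling, and its squared fidelity on $\rho^{\otimes n}$ is $\|W\psi\|^2$.
The vector $\Theta=(1-W)\psi$ satisfies $\bra\Theta\Xi\ket\Theta\le K$. Choose $t$
by Lemma \ref{l1}(iii), and put $a=\bra\psi tZ_t\ket\psi=\Ex[t/(\Lambda+t)]$. Since
$\|tZ_t\psi\|^2\le a$, we have $a\le\|W\psi\|\sqrt a+2/\sqrt N$, and so
$\|W\psi\|^2\ge a-4/\sqrt N$. Finally,
$a\ge\Ex[T/(\Lambda+T)]\ge\Pb\{S_n\ge\ell+2\log N\}-1/N$.

\emph{LOCC-flagged states.} The parties run the instrument on each copy and obtain
a known pure state. Alice projects it onto the Schmidt vectors of weight at most
$T$. Let $a$ be the probability that this succeeds, given the instrument outcomes.
If $a\ge1/N$, the projected state has Schmidt weights at most $T/a\le1/K$, and
Nielsen's theorem \cite{Nie} converts it into $\Phi_K$. The success probability is
therefore at least $\Ex a-1/N=\Pb\{S_n\ge\ell+\log N\}-1/N$. $\blacksquare$

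\pf{Theorem \ref{t1}}
The variable $S$ takes finitely many values. By the Berry--Esseen theorem, the
distribution function of $(S_n-nE)/\sqrt{nV}$ is uniformly within $O(n^{-1/2})$ of
$G$. A shift of $\ell$ by $O(\log n)$ changes $G(z)$ by $O(\log n/\sqrt n)$. Now
take $N=n$ in Proposition \ref{p1}. Since (\ref{p-dil}) holds for every optimal
decomposition and its middle term depends only on $\rho$, the central limit
theorem also shows that all optimal decompositions have the same $V$.
$\blacksquare$

\pf{Theorem \ref{t2}}
Suppose first that $\rho$ is not saturated. Take $\kappa$ with
$E_*/E_C<\kappa\le1$, and $R$ with $E_*<R<\kappa E_C$. Let $M\ge\kappa n$. If
$\log K\ge nR$, the concentration fidelity is exponentially small by (F1).
Otherwise $\log K<(R/\kappa)M$ with $R/\kappa<E_C$, and the recovery fidelity is
exponentially small by (F1). Hence there is $c>0$ such that, for large $n$,
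\begin{equation}\label{lin}
\bar\delta_n(\rho,M)\ge1-e^{-cn}\qquad\text{for all }M\ge\kappa n .
\end{equation}
Taking $\kappa=1$ proves the claim in this case. If $\rho$ is saturated and $V>0$,
the claim follows by adding (\ref{dil}) and (\ref{con}).

Now let $\rho$ be flat. Then $S=E$ with certainty, so all Schmidt weights of all
components equal $1/k$, where $k=2^E$. Thus $k$ is their common Schmidt rank. Let
$P$ be the support projector of $\rho$. Lemma \ref{l1}(i), applied to one copy,
gives $Z_t=P/(1/k+t)$ and hence $\Xi=kP$. By (ii), $\bra vP\ket v\le1/k$ for unit
product vectors $v$. This bounds the Schmidt weights of every unit vector in the
support. It also shows that (\ref{ne}), with $W=P$ and $K=k$, is non-entangling
and maps $\rho$ to $\Phi_k$. $\blacksquare$

\pf{Theorem \ref{t3}}
Part (a) follows from (\ref{lin}) on letting $\kappa\downarrow E_*/E_C$.

For (b), let $M=n-j$ with $0\le j\le(r(\epsilon/2)+1)\sqrt n$, and put
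$w=Ej/\sqrt{nV}$. With $z$ as in Theorem \ref{t1},
\[
\frac{\log K-ME}{\sqrt{MV}}=(z+w)\sqrt{n/M},\qquad
\sup_y|G(y\sqrt{n/M})-G(y)|=O(n^{-1/2}).
\]
Apply (\ref{con}) to $n$ copies and (\ref{dil}) to $M$ copies. Uniformly in $j$,
\begin{equation}\label{gauss}
\bar\delta_n(\rho,n-j)\ge\inf_z\,[G(z)+1-G(z+w)]-O(\log n/\sqrt n)
=2G(-w/2)-O(\log n/\sqrt n).
\end{equation}
The infimum is attained at $z=-w/2$. At $j=r(\epsilon)\sqrt n$ the leading term
equals $\epsilon$, and its derivative in $w$ is negative. So for a sufficiently
large constant $C$ and all large $n$, the choice
$j=\lfloor r(\epsilon)\sqrt n-C\log n\rfloor$ gives $\bar\delta_n(\rho,n-j)>\epsilon$.
Since copies can be discarded, $\bar\delta_n(\rho,M)$ is nondecreasing in $M$, and
(\ref{loss}) follows. This argument is also valid for non-entangling concentration.

For (c), choose $K=2^{\lfloor nE-Ej/2\rfloor}$, so that $z=-w/2+O(n^{-1/2})$. By
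Theorem \ref{t1}, each of the two errors is $G(-w/2)+O(\log n/\sqrt n)$. This holds
with LOCC concentration for LOCC-flagged states, and with non-entangling
concentration for all saturated states. Taking
$j=\lceil r(\epsilon)\sqrt n+C\log n\rceil$ with $C$ large proves the formula for
$\bar\Delta_n$.

For $\Delta_n$, let $\mathcal C$ be the last protocol of Proposition \ref{p1} with
$N=n$, and let $\epsilon_1$ be its failure probability. Let $\mathcal D$ be the
dilution protocol, with error $\epsilon_2$. Then
$\mathcal C(\rho^{\otimes n})\ge(1-\epsilon_1)\Phi_K$ and
$\mathcal D\circ\mathcal C(\rho^{\otimes n})\ge(1-\epsilon_1)\mathcal D(\Phi_K)$.
The squared fidelity is homogeneous in each argument and increases with the
operator order. Hence
\[
\delta_n(\rho,n-j)\le2\epsilon_1+\epsilon_2\le3G(-w/2)+O(\log n/\sqrt n).
\]
This is at most $\epsilon$ for $j=\lceil r(2\epsilon/3)\sqrt n+C\log n\rceil$ with
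$C$ large. $\blacksquare$

\pf{Theorem \ref{t4}}
Fix optimal decompositions of $\rho$ and $\rho'$. Write $m=m_n$ and $M=M_n$, and put
\[
Y_n=(S_n-nE)/\sqrt n,\qquad Y_n'=(S_m'-nE)/\sqrt n .
\]
Let $\mathcal N(0,V)$ denote the centered normal law, understood as a point mass
when $V=0$. Steps 1--3 assume (\ref{comp}). Step 3 uses the fidelity with a
phase-shifted state as a monotone, as is done in the resource theory of asymmetry
\cite{Mar}.

\emph{Step 1: the total variances match.} The function $\sqrt d$ is a metric that
contracts under channels. Composing a dilution protocol with the conversions in
(\ref{comp}) gives, uniformly in $K$,
\[
d(\Phi_K\to\rho^{\otimes M})-o(1)\le d(\Phi_K\to\rho'^{\otimes m})
\le d(\Phi_K\to\rho^{\otimes n})+o(1).
\]
By (\ref{p-dil}) with $N=n$, this implies, for $\ell=\log K$,
\[
\Pb\{S_M>\ell+2\log n\}\le\Pb\{S'_m>\ell\}+o(1),\qquad
\Pb\{S'_m>\ell+2\log n\}\le\Pb\{S_n>\ell\}+o(1).
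\]
Since $M=n-o(\sqrt n)$, both $Y_n$ and $(S_M-nE)/\sqrt n$ converge in law to
$\mathcal N(0,V)$. The two inequalities force $Y_n'$ to have the same limit. In
particular $S'_m/n\to E$ in probability, so $m/n\to E/E'$ by the law of large
numbers. The central limit theorem for $S'_m$ then gives $V'E/E'=V$. If $V=0$, this
proves (\ref{res}). Assume from now on that $V>0$.

\emph{Step 2: the conversion preserves superpositions.} Let $U$ be a Stinespring
isometry of the forward conversion. By Uhlmann's theorem, after enlarging its
environment, there is a purification $\chi$ of $\rho'^{\otimes m}$ with
$\|U\psi-\chi\|\to0$. Fix $z\in\mathbb R$ and put
\[
\xi=1\{Y_n\le z\}\psi,\qquad\xi'=1\{Y_n'\le z\}\chi .
\]
Both squared norms tend to $g=G(z/\sqrt V)$. The $AB$ marginal of $\xi$ has Schmidt
number at most $K=\lceil2^{nE+z\sqrt n}\rceil$. Since the conversion is LOCC, so
does the output marginal of $U\xi$. Apply Lemma \ref{l1}(iii) to
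$\rho'^{\otimes m}$, with $\Theta=U\xi$ and $T=1/(nK)$. For some $t\in[T,2T]$,
\[
\ip{U\xi}{\chi}=\Big\langle U\xi\,\Big|\,\frac{\Lambda'}{\Lambda'+t}\,\chi\Big\rangle+o(1).
\]
The limit law of $Y_n'$ is continuous, so the bounded variable
$\Lambda'/(\Lambda'+t)-1\{Y_n'\le z\}$ tends to zero in probability. Therefore
\[
\ip{U\xi}{\xi'}=\ip{U\xi}{\chi}+o(1)=\ip\xi\psi+o(1)\to g ,
\]
and hence $\|U\xi-\xi'\|\to0$. For fixed $s\in\mathbb R$, the function
$y\mapsto e^{isy}$ can be approximated in $L^2(\mathcal N(0,V))$ by finite linear
combinations of the indicators $1\{y\le z\}$. Letting $n\to\infty$ first and then
refining the approximation gives
\begin{equation}\label{cov}
\|U e^{isY_n}\psi-e^{isY_n'}\chi\|\to0 .
\end{equation}

\emph{Step 3: the quantum parts match.} Consider one copy, and let $\rho_s$ be the
$AB$ marginal of $e^{isS}\psi$. By Uhlmann's theorem, $F(\rho,\rho_s)$ is the trace
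norm of the matrix
\[
X_{xy}=\sqrt{p_xp_y}\sum_\lambda e^{-is\log\lambda}\ip{\phi_x}{\phi_{y\lambda}} .
\]
By Lemma \ref{l1}(iv), $X_{xy}=c_x\Gamma_{xy}$, where $c_x=\Ex[e^{isS}|x]$ and
$\Gamma_{xy}=\sqrt{p_xp_y}\ip{\phi_x}{\phi_y}$. Exchanging $x$ and $y$ in (iv) shows
that $\pi_{x\lambda}=\pi_{y\lambda}$ for all $\lambda$ whenever $\Gamma_{xy}\ne0$.
Thus the positive semidefinite matrix $\Gamma$ is block diagonal, with $c_x$
constant on each block. It follows that
\[
F(\rho,\rho_s)=\sum_xp_x|c_x|=1-\tfrac12s^2V_q+o(s^2).
\]
The marginal of $e^{isY_n}\psi$ is $(\rho_{s/\sqrt n})^{\otimes n}$, and its
fidelity with $\rho^{\otimes n}$ tends to $e^{-s^2V_q/2}$. The corresponding limit
for $\rho'^{\otimes m}$ is $e^{-s^2V_q'E/(2E')}$. By (\ref{cov}), the conversion
maps the first pair of states to within $o(1)$ of the second pair. A channel cannot
decrease fidelity, so $V_q'/E'\le V_q/E$. Steps 2 and 3 apply equally to the
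recovery, whose input and output have the same limit law by Step 1. This gives the
opposite inequality. Together with $V/E=V'/E'$, it proves (\ref{res}).

Taking $\rho'=\rho$, the identity conversion, and two different optimal
decompositions shows that $V_c$ and $V_q$ do not depend on the decomposition.

\emph{Step 4: sufficiency.} Let both states be LOCC-flagged, use the decompositions
produced by their instruments, and assume (\ref{res}). Put $m=\lfloor nE/E'\rfloor$.
If $V=0$, both states are exactly interconvertible with maximally entangled states,
and $M=\lfloor mE'/E\rfloor=n-O(1)$ is achieved without error.

Let $V>0$. We describe the forward conversion. The reverse conversion, with $M=n$,
is obtained by exchanging the roles of the states. Let $x$ and $y$ now denote the
strings labeling the components of $\rho^{\otimes n}$ and $\rho'^{\otimes m}$. The
parties first run the instrument and learn $x$. Put $c(x)=\Ex[Y_n|x]$ and
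$c'(y)=\Ex[Y_n'|y]$. By (\ref{res}), both converge in law to $\mathcal N(0,V_c)$.

Suppose that $V_q>0$. The conditional variance of $Y_n$ given $x$ tends to $V_q$ in
probability, and so does that of $Y_n'$ given $y$. By the Berry--Esseen theorem for
bounded independent summands, the conditional laws of $Y_n-c(x)$ and $Y_n'-c'(y)$
converge to $\mathcal N(0,V_q)$ in probability. The parties sample $y$ given $x$
from the quantile coupling of $c(x)$ and $c'(y)$. Then $y$ has its correct marginal
and $c(x)-c'(y)\to0$ in probability.

Fix $\eta>0$, and define
\[
J_j=c(x)+(j\eta,(j+1)\eta],\qquad a_j=\Pb\{Y_n\in J_j|x\},\qquad
b_j=\Pb\{Y_n'\in J_j|y\}.
\]
For each $j$, both $a_j$ and $b_j$ tend in probability to the positive mass
$\gamma_j$ that $\mathcal N(0,V_q)$ gives to $(j\eta,(j+1)\eta]$. Consider the
finitely many $j$ with $|j|\le\eta^{-2}$. The normalized part of $\phi_x$ in $J_j$
has Schmidt weights at most $2^{-nE-\sqrt n(c(x)+j\eta)}/a_j$. The part of $\phi'_y$
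in $J_{j-2}$ has Schmidt rank at most $2^{nE+\sqrt n(c(x)+(j-1)\eta)}$. The product
of these two bounds is $2^{-\eta\sqrt n}/a_j$, which is below $1$ with probability
tending to $1$. In that event, the weights of the first part are majorized by the
normalized weights of the second.

Majorization is preserved under weighted direct sums. By Nielsen's theorem, LOCC
can therefore replace each part $J_j$ of $\phi_x$ by the normalized part $J_{j-2}$
of $\phi'_y$, keeping the amplitude $\sqrt{a_j}$. The remaining weight is placed on
a product vector in extra local dimensions, which are then reset. The result has
fidelity at least $\sum_{|j|\le\eta^{-2}}\sqrt{a_jb_{j-2}}$ with $\phi'_y$. By joint
concavity of the fidelity,
\begin{equation}\label{ach}
\liminf_n F(\text{output},\rho'^{\otimes m})
\ge\sum_{|j|\le\eta^{-2}}\sqrt{\gamma_j\gamma_{j-2}} .
\end{equation}
The right side tends to $1$ as $\eta\to0$.

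Finally, suppose that $V_q=0<V_c$. Then $\phi_x$ and $\phi'_y$ are maximally
entangled, with Schmidt ranks $2^{nE+\sqrt n\,c(x)}$ and $2^{nE+\sqrt n\,c'(y)}$.
Put $J_j=(j\eta,(j+1)\eta]$. If $c(x)\in J_j$ with $|j|\le\eta^{-2}$, the parties
sample $y$ conditioned on $c'(y)\in J_{j-2}$. The target has the smaller rank, so
they can convert $\phi_x$ exactly into $\phi'_y$. In all other cases they output a
product state. Joint concavity again gives (\ref{ach}), now with $\gamma_j$ the
masses of $\mathcal N(0,V_c)$. In both cases, letting $\eta\to0$ proves
(\ref{comp}) with $M_n=n$. $\blacksquare$

\end{document}
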